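\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EG}{\mathbf{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Gain}{\mathrm{Gain}}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\cs}{c_\star}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Optimal Stein estimation of the intensity of a spatial homogeneous Poisson point process}
\author{Claude}
\date{Autonomous unpublished manuscript}
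\maketitle

\begin{abstract}
We consider a homogeneous Poisson point process on $\R^d$, possibly with several types of points, observed on an arbitrary window $W$. We study the largest gain over the maximum likelihood estimator that can be guaranteed on a bounded range of intensities. Its leading term, of order $|W|^{-1}$, is known to be given by a Dirichlet eigenvalue. We determine the next term, of order $|W|^{-3/2}$, and we construct Stein estimators which attain it. The new coefficient is the product of an explicit boundary integral and a universal constant, which we characterize by a Gaussian problem on the half-line and locate between $1+\pi/2$ and $41/12$.
\end{abstract}

\section{Introduction}

The homogeneous Poisson point process is the basic model for a pattern of non-interacting points in $\R^d$, see e.g.\ \citet{mw04}. Its distribution depends only on the intensity $\theta>0$. If $N$ points are observed in a window $W$ of volume $|W|$, the maximum likelihood estimator of $\theta$ is $N/|W|$. The \emph{gain} of another estimator is the proportion by which it reduces the mean squared error. Since $N/|W|$ is admissible \citep{hl51}, no estimator has a positive gain for all $\theta$. In this work, we look for the largest gain that can be guaranteed when $\theta$ ranges over a given bounded set, and for estimators which achieve it.

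A general way of producing a gain goes back to \citet{stein81}. For a Gaussian vector $X$ with identity covariance, replacing $X$ by $X+\nabla\log F(X)$ changes the mean squared error by the expectation of $4\Delta\sqrt F/\sqrt F$. Using the Malliavin calculus, \citet{pr08,pr09} carried this construction over to Gaussian processes and to Poisson processes on the line. \citet{ccl16} then proved an integration by parts formula for spatial Poisson point processes on windows with a $\mathcal C^2$ boundary. When $W$ is a ball, their main result (Proposition~4.3 there) provides Stein estimators based on the $k$-th closest point to the center, together with a formula for their gain. The parameters are tuned numerically and large gains are reported at selected values of $\theta$. No lower bound on the gain over a range of intensities is proved, and optimality among all estimators is not addressed.

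The sharpest results we know of on these two questions come from minimax theory. \citet{levit80}, \citet{bl80} and \citet{bickel81} related the minimax risk for a bounded normal mean to the principal Dirichlet eigenvalue of the parameter set. \citet{jm92,jm93} obtained the analogue for a vector of Poisson means, by means of their polydisc transform. For the range $0<\theta\le b$, their theorem says that the best uniform gain is $j_0^2/(b|W|)+o(|W|^{-1})$, where $j_0\approx2.405$ is the first zero of the Bessel function $J_0$. We refer to \citet{ms04} for a review, to \citet{sdt26} for a recent use of this method and to \citet{moz26} for a numerical approach to the Gaussian problem. To our knowledge, the term which follows the eigenvalue has not been identified. It comes from the intensities lying within a few standard deviations of the boundary of the range. There, the correction to the maximum likelihood estimator is as large as the noise, and the differential inequality behind the eigenvalue is no longer sharp.

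We determine this term, for every window and for any finite number of types of points. In the above example, Theorem~\ref{thm:main} reads
\begin{equation}\label{eq:intro}
\sup_{\widehat\theta}\ \inf_{0<\theta\le b}\Gain(\widehat\theta,\theta)
=\frac{j_0^2}{\big(\sqrt{b|W|}+\cs/2\big)^2}+o\big(|W|^{-3/2}\big),
\end{equation}
where the supremum is over all estimators and is reached, to this precision, by Stein estimators. By comparison, the estimators of \citet[Proposition~4.3]{ccl16} cannot guarantee more than $1/(b|W|)$ on this range, which is asymptotically smaller by the factor $j_0^2\approx5.78$. The constant $\cs$ is the same for all smooth ranges and all numbers of types, and it also gives the third term of the minimax risk for a bounded normal mean. We characterize it by an extremal problem and prove that $2.57<\cs<3.42$, but we do not have a closed form for it.

Section~\ref{sec:back} presents the model and defines $\cs$. In Section~\ref{sec:ipp}, we show that the discrete integration by parts formula obeys the chain rule up to a controlled error, and we build our estimators. The main result is stated and proved in Section~\ref{sec:stein}. Section~\ref{sec:ex} contains examples and the comparison with the estimators of Clausel, Coeurjolly and Lelong. The proofs concerning the half-line problem are given in the Appendix.

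\section{Background and notation}\label{sec:back}

\subsection{Some notation}

For $x\in\R$, we set $\br x=1+\max(x,0)$. The standard normal density is denoted by $\phi$, and $\EG_t$ is the expectation under which $X\sim\mathcal N(t,1)$. We write $\EG_tf$ for $\EG_tf(X)$. The canonical basis of $\R^p$ is $(e_1,\dots,e_p)$. Smooth means $\mathcal C^\infty$. The letter $C$ stands for a constant which may change from line to line.

\subsection{Poisson point processes and uniform gain}

Let $W\subset\R^d$ be any Borel set with finite volume $n=|W|\ge1$; the number $n$ need not be an integer. We observe on $W$ the points of $p\ge1$ independent homogeneous Poisson point processes with intensities $\theta=(\theta_1,\dots,\theta_p)\in(0,\infty)^p$. The setting of \citet{ccl16} corresponds to $p=1$. The vector $N=(N_1,\dots,N_p)$ of the numbers of points is sufficient, and its coordinates are independent Poisson variables with means $n\theta_i$. The maximum likelihood estimator is $T=N/n$. For any estimator $\widehat\theta$ based on the point patterns, we set
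\[
\Gain(\widehat\theta,\theta)=\sum_{i=1}^p\frac{\MSE(T_i)-\MSE(\widehat\theta_i)}{\MSE(T_i)}
=p-n\sum_{i=1}^p\frac{\E_\theta(\widehat\theta_i-\theta_i)^2}{\theta_i}.
\]
Given a bounded set $\Theta\subset(0,\infty)^p$ and a smooth, compactly supported weight $w:\R^p\to\R$ which is positive on $\overline\Theta$, the \emph{optimal uniform gain} is
\[
G_n=\sup_{\widehat\theta}\ \inf_{\theta\in\Theta}\frac{\Gain(\widehat\theta,\theta)}{w(\theta)}.
\]
When $w=1$ on $\Theta$, the number $p-G_n$ is the minimax risk studied by \citet{jm92}.

\subsection{The polydisc transform}\label{sec:poly}

Following \citet{jm92}, up to a factor $2$ in the scale, we define $\tau:\C^p\simeq\R^{2p}\to[0,\infty)^p$ by $\tau(z)=(|z_1|^2/4,\dots,|z_p|^2/4)$. A set or a function on $\C^p$ is called invariant if it is unchanged by rotations of each coordinate $z_i$. We work under the following assumption.
\begin{itemize}
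\item[($\mathcal A$)] $\Theta=\tau(\overline\Omega)\cap(0,\infty)^p$, where $\Omega\subset\C^p$ is a nonempty, bounded, connected, invariant open set with smooth boundary.
\end{itemize}
For $p=1$, this means that $\Theta=(0,b]$ or $\Theta=[a,b]$ with $0<a<b$.

Every smooth invariant function on $\C^p$ can be written $f\circ\tau$ with $f$ smooth on $\R^p$ \citep{schwarz75}, and we use the same letter for $f$ and $f\circ\tau$. The symbol $\partial_i$ denotes the derivative with respect to $\theta_i$, whereas $\nabla$, $\nabla\cdot$ and $\Delta$ act on $z$. The $i$-th complex coordinate of $\nabla f$ is $z_i\partial_if/2$, so that
\begin{equation}\label{eq:poly}
|\nabla f|^2=\sum_{i=1}^p\theta_i(\partial_if)^2,\qquad \Delta f=\sum_{i=1}^p\partial_i(\theta_i\partial_if).
\end{equation}

Let $\lambda$ and $u$ be the principal eigenvalue and eigenfunction of the problem
\begin{equation}\label{eq:eigen}
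-\Delta u=\lambda wu\ \text{ and }\ u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad\int_\Omega wu^2\,\dd z=1.
\end{equation}
The function $u$ is smooth on $\overline\Omega$, it is invariant because $\lambda$ is simple, and $\nabla u\ne0$ on $\partial\Omega$ by Hopf's lemma. With $\sigma$ the surface measure, we set
\begin{equation}\label{eq:beta}
\beta=\int_{\partial\Omega}|\nabla u|^2\,\dd\sigma>0.
\end{equation}

Finally, we fix a smooth invariant function $\rho$ on $\C^p$ which coincides near $\partial\Omega$ with the signed distance to $\partial\Omega$, is positive in $\Omega$, negative outside $\overline\Omega$ and constant outside a compact set. The inner unit normal at $y\in\partial\Omega$ is $\nu(y)=\nabla\rho(y)$. The function $q=u/\rho$ extends to a smooth positive function on $\overline\Omega$, equal to $|\nabla u|$ on $\partial\Omega$.

\subsection{A Gaussian problem on the half-line}

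Consider the estimation of $t\ge0$ from $X\sim\mathcal N(t,1)$. The bias and the excess risk of the estimator $X+h(X)$ are
\[
b_h(t)=\EG_th,\qquad D_h(t)=\EG_t\big(X+h(X)-t\big)^2-1=\EG_t\big[h^2+2(X-t)h\big].
\]
The map $h\mapsto D_h(t)$ is convex and $D_{h(\cdot+s)}(t)=D_h(t+s)$. If $h$ is Lipschitz, the Gaussian integration by parts formula gives
\begin{equation}\label{eq:Q}
D_h(t)=\EG_tQ_h,\qquad\text{where } Q_h=h^2+2h'.
\end{equation}
Let $\cH$ be the set of measurable functions $h$ such that $D_h(t)\le0$ for all $t\ge0$. These functions describe the estimators which are at least as good as $X$ on the half-line.

\begin{lemma}\label{lem:cstar}
For any $h\in\cH$, we have $b_h\ge0$ on $(0,\infty)$, and $t\mapsto2/b_h(t)-t$ is non-decreasing on $(0,\infty)$, with the convention $2/0=\infty$. Define
\begin{equation}\label{eq:cstar}
c(h)=\lim_{t\to\infty}\Big(\frac2{b_h(t)}-t\Big)\qquad\text{and}\qquad\cs=\inf_{h\in\cH}c(h).
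\end{equation}
Then $1+\pi/2\le\cs\le41/12$.
\end{lemma}

The elements of $\cH$ may be very irregular, and their risk may leave no room for approximation errors. To build estimators, we use a smaller class.

\begin{definition}
Let $c>0$. A smooth function $h:\R\to\R$ is a $c$-profile if
\begin{itemize}
\item[(P1)] $h$ vanishes in a neighborhood of $-\infty$;
\item[(P2)] for some $\eta>0$, the function $e(x)=h(x)-2/(x+c)-\eta x^{-5/2}$ satisfies $e^{(j)}(x)=O(x^{-3-j})$ as $x\to+\infty$, for $j=0,1,2$;
\item[(P3)] $D_h(t)<0$ for all $t\ge0$.
\end{itemize}
\end{definition}

Properties (P1) and (P2) imply that
\begin{equation}\label{eq:prof}
\begin{gathered}
|h^{(j)}(x)|\le C\br x^{-1-j}\quad(j=0,1,2),\qquad|(x+c)h(x)-2|\le C\br x^{-3/2},\\
Q_h(x)=-\eta x^{-7/2}+O(x^{-4})\quad\text{as }x\to+\infty.
\end{gathered}
\end{equation}
The next result shows that nothing is lost by restricting to profiles. It is the reason why our upper and lower bounds match.

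\begin{proposition}\label{prop:profile}
For every $c>\cs$, there exists a $c$-profile.
\end{proposition}

Lemma~\ref{lem:cstar} and Proposition~\ref{prop:profile} are proved in Appendices~\ref{app:cstar} and~\ref{app:profile}.

\section{Integration by parts formula}\label{sec:ipp}

\subsection{An approximate chain rule}

Let $F=e^\Phi$, where $\Phi$ is smooth on $[0,\infty)^p$ and constant outside $[0,M]^p$. We consider the Stein estimator
\begin{equation}\label{eq:est}
\widehat\theta_i=T_i+\frac1n\,T_i\,\partial_i\log F(T),\qquad i=1,\dots,p.
\end{equation}
Its risk can be computed from the formula of \citet{chen75},
\begin{equation}\label{eq:chen}
\E_\theta[N_if(N)]=n\theta_i\,\E_\theta f(N+e_i),
\end{equation}
as is classical in the estimation of Poisson means, see e.g.\ \citet{cz75}. This formula requires no regularity of $W$. It was set aside by \citet{ccl16} because finite differences do not satisfy the chain rule. For our purpose, a bound on the defect is enough. We write
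\[
\cL\Phi=|\nabla\Phi|^2+2\Delta\Phi=4\,\frac{\Delta\sqrt F}{\sqrt F}.
\]

\begin{lemma}\label{lem:ipp}
The estimator~\eqref{eq:est} satisfies $\Gain(\widehat\theta,\theta)=-\E_\theta U(T)$ for a function $U$ such that
\[
\Big|U(\theta)-\frac1n\cL\Phi(\theta)\Big|\le\frac C{n^2}\big(M_1^2+M_1M_2+M_2+M_3\big)(\theta),\qquad\theta\in[0,\infty)^p,
\]
where $M_j(\theta)=\max_i\sup_{0\le s\le1/n}|\partial_i^j\Phi(\theta+se_i)|$ and $C$ depends only on $p$ and $M$.
\end{lemma}

\begin{proof}
Let $f_i=\theta_i\partial_i\Phi$ and $k_i=\theta_i(\partial_i\Phi)^2$. Then $n\widehat\theta_i=N_i+f_i(T)$ and $f_i(T)^2=N_ik_i(T)/n$, so that
\[
-\Gain(\widehat\theta,\theta)=\sum_{i=1}^p\frac{\E_\theta\big[N_ik_i(T)/n+2(N_i-n\theta_i)f_i(T)\big]}{n\theta_i}.
\]
By~\eqref{eq:chen}, this equals $\E_\theta U(T)$ with
\[
U(\theta)=\sum_{i=1}^p\Big\{\frac1nk_i(\theta+e_i/n)+2\big(f_i(\theta+e_i/n)-f_i(\theta)\big)\Big\}.
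\]
By~\eqref{eq:poly}, $\cL\Phi=\sum_i(k_i+2\partial_if_i)$. The bound follows from Taylor's formula, since $\partial_ik_i=(\partial_i\Phi)^2+2\theta_i\,\partial_i\Phi\,\partial_i^2\Phi$ and $\partial_i^2f_i=2\partial_i^2\Phi+\theta_i\partial_i^3\Phi$.
\end{proof}

\subsection{A specific choice for $F$}\label{sec:choice}

In the second order theory of Levit and Bickel, $\sqrt F$ is essentially the principal eigenfunction of a slightly enlarged domain. We enlarge $\Omega$ by a distance $\delta=c/\sqrt n$, which is of the order of the noise, and we use a profile to describe $F$ near the boundary.

\begin{lemma}\label{lem:quasi}
There exist smooth, invariant, compactly supported functions $g_0,g_1$ on $\C^p$ such that, for $0\le\delta\le1$, the function $V=(\rho+\delta)e^{g_0+\delta g_1}$ satisfies
\[
\big|\Delta V+(\lambda-\delta\beta)wV\big|\le C\delta^2\qquad\text{on }\overline\Omega.
\]
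\end{lemma}

\begin{proof}
This is the computation behind Hadamard's variation formula. Consider the problem
\[
(\Delta+\lambda w)u_1=\beta wu\ \text{ in }\Omega,\qquad u_1=q\ \text{ on }\partial\Omega.
\]
By the Fredholm alternative and Green's formula, it has a solution if and only if $\beta\int_\Omega wu^2=\int_{\partial\Omega}q\,|\nabla u|\,\dd\sigma$. This holds by~\eqref{eq:eigen} and~\eqref{eq:beta}. The solution is smooth on $\overline\Omega$, and we make it invariant by averaging over rotations. Set $g_0=\log q$ and $g_1=(u_1-q)/u$. Both are smooth on $\overline\Omega$, because $u=\rho q$ and $u_1-q$ vanishes on $\partial\Omega$. We extend them to smooth compactly supported functions and average again. Then $V=u+\delta u_1+O(\delta^2)$ in $\mathcal C^2(\overline\Omega)$, and
$\big(\Delta+(\lambda-\delta\beta)w\big)(u+\delta u_1)=-\delta^2\beta wu_1$.
\end{proof}

Given a $c$-profile $h$, we denote by $\widehat\theta^{\,h}$ the estimator~\eqref{eq:est} associated with
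\begin{equation}\label{eq:Phi}
\log F=\Phi_n=\int_0^{\sqrt n\,\rho}h(x)\,\dd x+2g_0+\frac{2c}{\sqrt n}\,g_1.
\end{equation}

\section{Stein estimator}\label{sec:stein}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Assume $(\mathcal A)$ and let $\lambda$, $\beta$ and $\cs$ be given by~\eqref{eq:eigen}, \eqref{eq:beta} and~\eqref{eq:cstar}. Then, as $n=|W|\to\infty$,
\begin{equation}\label{eq:main}
G_n=\frac{4\lambda}n-\frac{4\cs\beta}{n^{3/2}}+o\big(n^{-3/2}\big).
\end{equation}
Moreover, for any $c>\cs$ and any $c$-profile $h$, there exist $C$ and $n_0$ such that, for all $n\ge n_0$ and all $\theta\in\Theta$,
\begin{equation}\label{eq:lower}
\frac{\Gain(\widehat\theta^{\,h},\theta)}{w(\theta)}\ge\frac{4\lambda}n-\frac{4c\beta}{n^{3/2}}-\frac C{n^{7/4}}.
\end{equation}
\end{theorem}

For $w=1$, the expansion $G_n=4\lambda/n+o(1/n)$ is due to \citet{jm92,jm93}. By Lemma~\ref{lem:cstar}, the second term of~\eqref{eq:main} never vanishes, so the error in their expansion is exactly of order $n^{-3/2}$ under $(\mathcal A)$. Letting $c$ decrease to $\cs$ slowly enough with $n$, we obtain from~\eqref{eq:lower} Stein estimators whose uniform gain is $G_n-o(n^{-3/2})$.

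We prove~\eqref{eq:lower} in Section~\ref{sec:lower}. Together with Proposition~\ref{prop:profile}, it gives the lower bound in~\eqref{eq:main}. The upper bound is proved in Section~\ref{sec:upper}.

\subsection{Gain of the Stein estimator}\label{sec:lower}

\begin{proof}[Proof of~\eqref{eq:lower}]
Let $\delta=c/\sqrt n$, $g=g_0+\delta g_1$ and $\lambda_n=\lambda-\delta\beta$. We write $x=\sqrt n\,\rho$, so that $\br x\le C\sqrt n$. Throughout, $n$ is large and the constants depend neither on $n$ nor on the point considered.

\medskip\noindent{\it Step 1: expansion of $\cL\Phi_n$.} Differentiating~\eqref{eq:Phi}, we get
\begin{equation}\label{eq:LPhi}
\cL\Phi_n=nQ_h(x)|\nabla\rho|^2+2\sqrt n\,h(x)A_1+4A_2,
\end{equation}
where $A_1=\Delta\rho+2\nabla\rho\cdot\nabla g$ and $A_2=\Delta g+|\nabla g|^2$ are uniformly bounded. Since $e^{-g}\Delta V=A_1+(\rho+\delta)A_2$, Lemma~\ref{lem:quasi} shows that on $\overline\Omega=\{x\ge0\}$,
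\[
A_1=-\frac{x+c}{\sqrt n}\,(A_2+\lambda_nw)+O(n^{-1}).
\]
Hence, by~\eqref{eq:prof}, for $x\ge0$,
\begin{align*}
2\sqrt n\,h(x)A_1+4A_2&=-4\lambda_nw-2\big((x+c)h(x)-2\big)(A_2+\lambda_nw)+O\big(n^{-1/2}\br x^{-1}\big)\\
&=-4\lambda_nw+O\big(\br x^{-3/2}\big).
\end{align*}
For $x<0$, we have $\br x=1$ and the same expression equals $-4\lambda_nw+O(\sqrt n)$. Next, $|\nabla\rho|\ne1$ only where $|x|\ge\sqrt n/C$. At such points, $Q_h(x)=0$ if $x<0$, and $Q_h(x)=O(n^{-1}\br x^{-3/2})$ if $x>0$. Therefore, on the whole space,
\begin{equation}\label{eq:exp}
\frac1n\cL\Phi_n=Q_h(x)-\frac{4\lambda_nw}n+O\big(n^{-1/2}\br x^{-3}+n^{-1}\br x^{-3/2}\big).
\end{equation}

\medskip\noindent{\it Step 2: the discretization error.} The function $\rho$ is Lipschitz in $\theta$, so $x$ varies by $O(n^{-1/2})$ on each segment $[\theta,\theta+e_i/n]$. By~\eqref{eq:prof} and the bound $\br x\le C\sqrt n$, the quantities of Lemma~\ref{lem:ipp} satisfy $M_j\le C(\sqrt n/\br x)^j$ for $j=1,2,3$. Thus $|U-\cL\Phi_n/n|\le Cn^{-1/2}\br x^{-3}$, and $U$ also has the expansion~\eqref{eq:exp}.

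We apply Young's inequality to the two error terms, with exponents $(7/6,7)$ and $(7/3,7/4)$ respectively. For any $\varepsilon>0$, this gives
\[
U\le f(x)-\frac{4\lambda_nw}n+C_\varepsilon n^{-7/4},\qquad\text{where } f(x)=Q_h(x)+\varepsilon\br x^{-7/2}.
\]
Since $\E_\theta w(T)=w(\theta)+O(1/n)$ uniformly on $\Theta$, it remains to find $\varepsilon>0$ such that
\begin{equation}\label{eq:claim}
\E_\theta f\big(\sqrt n\,\rho(T)\big)<0\qquad\text{for all }\theta\in\Theta\text{ and all large }n.
\end{equation}

\medskip\noindent{\it Step 3: proof of~\eqref{eq:claim}.} The functions $(1+t)^{7/2}\EG_tQ_h$ and $(1+t)^{7/2}\EG_t\br X^{-7/2}$ are continuous on $[0,\infty)$. By Lemma~\ref{lem:tail}, they tend to $-\eta$ and $1$ at infinity, and the first one is negative by (P3). We can thus fix $\varepsilon\in(0,\eta)$ such that $\EG_tf<0$ for all $t\ge0$.

Suppose that~\eqref{eq:claim} fails at points $\theta^{(n)}\in\Theta$ along a sequence $n\to\infty$. Write $\sqrt n\,\rho(T)=t_n+Z_n$ with $t_n=\sqrt n\,\rho(\theta^{(n)})\ge0$. Passing to a subsequence, we may assume that $\theta^{(n)}\to\theta^\infty\in\overline\Theta$ and $t_n\to t\in[0,\infty]$.

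If $t<\infty$, then $\theta^\infty\in\tau(\partial\Omega)$. The vector $\sqrt n(T-\theta^{(n)})$ converges in distribution to the possibly degenerate law $\mathcal N(0,\mathrm{diag}\,\theta^\infty)$. By the delta method and~\eqref{eq:poly}, $Z_n$ is asymptotically centered normal with variance $|\nabla\rho|^2(\theta^\infty)=1$. As $f$ is bounded and continuous, $\E f(t_n+Z_n)\to\EG_tf<0$.

If $t=\infty$, we use that $\E Z_n^4\le Cn^2\,\E|T-\theta^{(n)}|^4\le C$. Lemma~\ref{lem:tail} yields $t_n^{7/2}\E f(t_n+Z_n)\to\varepsilon-\eta<0$. Both cases lead to a contradiction.
\end{proof}

\subsection{Optimality among all estimators}\label{sec:upper}

Away from the boundary, we use the information inequality, in the spirit of \citet{hl51}. Near the boundary, we show that the normal component of any good estimator, once averaged over $\partial\Omega$, produces an element of $\cH$.

\begin{proof}[Proof of the upper bound in~\eqref{eq:main}]
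As $T$ has zero gain, we can choose for each $n$ an estimator $\widehat\theta$ such that
\[
\gamma_n:=n\inf_{\theta\in\Theta}\frac{\Gain(\widehat\theta,\theta)}{w(\theta)}\ge\max\big(0,\,nG_n-1/n\big).
\]
Projecting on a box containing $\Theta$ and conditioning on $N$ do not decrease the gain on $\Theta$. So we may assume that $\widehat\theta$ is a bounded function of $N$. It suffices to show that every sequence $n\to\infty$ has a subsequence along which
\begin{equation}\label{eq:goal}
\limsup\sqrt n\,(\gamma_n-4\lambda)\le-4\cs\beta.
\end{equation}

\medskip\noindent{\it Step 1: the bias as a vector field.} Set
\[
\zeta_i=n\widehat\theta_i-N_i,\qquad\overline\zeta_i(\theta)=\E_\theta\zeta_i,\qquad S(\theta)=\sum_{i=1}^p\frac{\zeta_i^2}{n\theta_i}.
\]
Since the gain is nonnegative, the triangle inequality gives $\E_\theta S(\theta)\le4p$ on $\Theta$. Let $B$ be the vector field with complex coordinates $B_i(z)=z_i\overline\zeta_i(\theta)/(2\theta_i)$, where $\theta=\tau(z)$.

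This field is smooth on $\overline\Omega$. Indeed, $\overline\zeta_i$ is an entire function, so we only have to consider the case where $\overline\Omega$ meets $\{z_i=0\}$. At a boundary point with $y_i=0$, we have $\nu_i(y)=0$, hence $\Omega$ itself meets $\{z_i=0\}$. The bound $\overline\zeta_i^{\,2}\le4pn\theta_i$ then shows that $\overline\zeta_i$ vanishes on a nonempty open subset of the hyperplane $\{\theta_i=0\}$. It vanishes on the whole hyperplane by analyticity, and $\overline\zeta_i/\theta_i$ is entire.

We have $|B|^2=\sum_i\overline\zeta_i^{\,2}/\theta_i\le n\E_\theta S(\theta)$ and $\nabla\cdot B=\sum_i\partial_i\overline\zeta_i$. Since $\theta_i\partial_i\overline\zeta_i=\E_\theta[\zeta_i(N_i-n\theta_i)]$, expanding the squares gives
\begin{equation}\label{eq:gainB}
\Gain(\widehat\theta,\theta)=-\E_\theta S(\theta)-\frac2n\,\nabla\cdot B.
\end{equation}
By continuity, it follows that on $\overline\Omega$,
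\begin{equation}\label{eq:riccati}
\gamma_nw\le-|B|^2-2\nabla\cdot B\qquad\text{and}\qquad|B|\le2\sqrt{pn}.
\end{equation}

\medskip\noindent{\it Step 2: averaging over the boundary.} Let $\mu$ be the probability measure $\beta^{-1}|\nabla u|^2\dd\sigma$ on $\partial\Omega$. For $\mu$-almost every $y$, all the coordinates $y_i$ are nonzero. We have $\nu_i(y)=\alpha_iy_i$, where the real numbers $\alpha_i=\partial_i\rho(\tau(y))/2$ are bounded uniformly in $y$, and $\sum_i\alpha_i^2|y_i|^2=1$.

Fix $t\ge0$ and let $s=t/\sqrt n$, with $n$ large. Let $\PP_{n,t}$ be the law of the pair $(y,N)$ obtained by drawing $y$ from $\mu$, and then $N$ with intensity
\[
\theta(s)=\tau\big(y+s\nu(y)\big),\qquad\text{that is,}\quad\theta_i(s)=(1+\alpha_is)^2|y_i|^2/4.
\]
We denote the corresponding expectation by $\E_{n,t}$ and we set
\[
S_{n,t}=S(\theta(s)),\qquad H_{n,t}=\frac1{\sqrt n}\sum_{i=1}^p\frac{2\alpha_i\zeta_i}{1+\alpha_is}=\sum_{i=1}^p\alpha_i|y_i|\,\frac{\zeta_i}{\sqrt{n\theta_i(s)}}.
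\]
The Cauchy--Schwarz inequality and Step~1 give
\begin{equation}\label{eq:CS}
H_{n,t}^2\le S_{n,t},\qquad|H_{n,t}-H_{n,0}|^2\le Cs^2S_{n,t},\qquad\E_{n,t}S_{n,t}\le4p.
\end{equation}
Moreover, by the definition of $B$,
\begin{equation}\label{eq:mn}
m_n(t):=\E_{n,t}H_{n,t}=\frac1{\sqrt n}\int_{\partial\Omega}B\big(y+s\nu(y)\big)\cdot\nu(y)\,\mu(\dd y).
\end{equation}

Let $\omega$ be the smooth function near $\partial\Omega$ such that, for small $s$, the image of $\mu$ under $y\mapsto y+s\nu(y)$ is the measure $\omega\,\dd\sigma$ on $\{\rho=s\}$. For fixed $0\le t_1<t_2$, the divergence theorem yields
\[
\sqrt n\,\big(m_n(t_2)-m_n(t_1)\big)=\int_{\{t_1<\sqrt n\rho<t_2\}}\big(\omega\,\nabla\cdot B+\nabla\omega\cdot B\big)\,\dd z.
\]
By~\eqref{eq:gainB}, $\nabla\cdot B\le-\frac n2\E_\theta S(\theta)$ almost everywhere in $\Omega$. The integral of $\nabla\omega\cdot B$ is $O(1)$, because $|B|=O(\sqrt n)$ and the domain has volume $O(n^{-1/2})$. Hence
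\begin{equation}\label{eq:diffineq}
2\big(m_n(t_2)-m_n(t_1)\big)+\int_{t_1}^{t_2}\E_{n,t}S_{n,t}\,\dd t\le O(n^{-1/2}).
\end{equation}

\medskip\noindent{\it Step 3: passage to the half-line.} Let $X_n=n^{-1/2}\sum_i2\alpha_i(N_i-n\theta_i(0))$. Since $\sum_i4\alpha_i^2\theta_i(0)=1$, the central limit theorem, applied for fixed $y$, shows that $X_n$ is asymptotically standard normal under $\PP_{n,0}$. Under the same law,
\begin{align*}
\log\frac{\dd\PP_{n,t}}{\dd\PP_{n,0}}&=\sum_{i=1}^p\Big(2N_i\log(1+\alpha_is)-n\theta_i(0)\big(2\alpha_is+\alpha_i^2s^2\big)\Big)\\
&=tX_n-t^2\sum_{i=1}^p\alpha_i^2\big(T_i+\theta_i(0)\big)+o_{\PP}(1)=tX_n-\frac{t^2}2+o_{\PP}(1).
\end{align*}
By~\eqref{eq:CS}, $(X_n,H_{n,0})$ is tight under $\PP_{n,0}$. From now on, we work along a subsequence on which it converges in distribution to a pair $(X,H)$, and we set $h(X)=\E[H\mid X]$.

Fix $t\ge0$. The limiting likelihood ratio $e^{tX-t^2/2}$ has mean one. By Le Cam's third lemma \citep[Lemma~6.4 and Theorem~6.6]{vdv98}, the law of $H_{n,0}$ under $\PP_{n,t}$ converges to the law of $H$ under the probability with density $e^{tX-t^2/2}$. By~\eqref{eq:CS}, the same holds for $H_{n,t}$, whose second moment is bounded. Uniform integrability, Fatou's lemma and Jensen's inequality then give
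\[
m_n(t)\to\E\big[He^{tX-t^2/2}\big]=b_h(t),\qquad\EG_th^2\le\E\big[H^2e^{tX-t^2/2}\big]\le\liminf\E_{n,t}S_{n,t}\le4p.
\]
Applying Fatou's lemma in~\eqref{eq:diffineq}, we obtain
\[
2\big(b_h(t_2)-b_h(t_1)\big)+\int_{t_1}^{t_2}\EG_th^2\,\dd t\le0.
\]
Both $b_h$ and $t\mapsto\EG_th^2$ are smooth on $(0,\infty)$. Therefore $D_h(t)=\EG_th^2+2b_h'(t)\le0$ for $t>0$, and also for $t=0$ by Fatou's lemma. This proves that $h\in\cH$.

Let $0<c<\cs$. Since $c(h)\ge\cs$, we can fix $R>0$ such that $b_h(R)\le2/(R+c)$. Thus
\begin{equation}\label{eq:flux}
m_n(R)\le\frac2{R+c}+o(1).
\end{equation}

\medskip\noindent{\it Step 4: conclusion.} Let $s=R/\sqrt n$, $\delta=c/\sqrt n$, $\Omega_s=\{\rho>s\}$ and $v=u+\delta q$. We multiply the first inequality of~\eqref{eq:riccati} by $v^2$ and integrate by parts on $\Omega_s$. Since $4v\nabla v\cdot B-v^2|B|^2\le4|\nabla v|^2$, we get
\begin{equation}\label{eq:test}
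(\gamma_n-4\lambda)\int_{\Omega_s}wv^2\le4\int_{\Omega_s}\big(|\nabla v|^2-\lambda wv^2\big)+2\int_{\partial\Omega_s}v^2B\cdot\nabla\rho\,\dd\sigma.
\end{equation}
At the point $y+s\nu(y)$ of $\partial\Omega_s$, we have $u=sq$, both $q$ and $\nabla u\cdot\nabla\rho$ equal $|\nabla u(y)|+O(s)$, and the surface element is $(1+O(s))\,\dd\sigma(y)$. By Green's formula and~\eqref{eq:eigen},
\[
\int_{\Omega_s}\big(|\nabla v|^2-\lambda wv^2\big)=-\int_{\partial\Omega_s}(u+2\delta q)\,\nabla u\cdot\nabla\rho\,\dd\sigma+O(\delta^2)=-\frac{(R+2c)\beta}{\sqrt n}+O(n^{-1}).
\]
By~\eqref{eq:mn} and the bound $|B|=O(\sqrt n)$,
\[
\int_{\partial\Omega_s}v^2B\cdot\nabla\rho\,\dd\sigma=\frac{(R+c)^2\beta\,m_n(R)}{\sqrt n}+O(n^{-1}).
\]
We insert these two estimates in~\eqref{eq:test}. Using~\eqref{eq:flux} and $\int_{\Omega_s}wv^2\to1$, we find
\[
\limsup\sqrt n\,(\gamma_n-4\lambda)\le-4(R+2c)\beta+4(R+c)\beta=-4c\beta.
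\]
Letting $c$ increase to $\cs$ proves~\eqref{eq:goal}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{First example}

Let $\Theta=\{\theta\in(0,\infty)^p:\theta_1+\dots+\theta_p\le b\}$ and $w=1$ on $\Theta$, so that only the total intensity is bounded. Then $\Omega$ is the ball of radius $2\sqrt b$ in $\R^{2p}$ and $\lambda=j_{p-1}^2/(4b)$, where $j_{p-1}$ is the first positive zero of $J_{p-1}$. Rellich's identity gives $2\sqrt b\,\beta=2\lambda$. Hence
\[
G_n=\frac{j_{p-1}^2}{bn}\Big(1-\frac{\cs}{\sqrt{bn}}+o(n^{-1/2})\Big).
\]
The case $p=1$ is~\eqref{eq:intro}.

\subsection{Second example}

Let $p=1$, $\Theta=[a,b]$ with $a>0$, and $w(\theta)=1/\theta$ on $\Theta$. This weight measures the absolute reduction of the mean squared error. Set $\ell=\log(b/a)$. Using~\eqref{eq:poly} and $\dd z=4\pi\,\dd\theta$, we find
\[
u=\frac1{\sqrt{2\pi\ell}}\sin\Big(\frac\pi\ell\log\frac\theta a\Big),\qquad\lambda=\frac{\pi^2}{\ell^2},\qquad\beta=\frac{2\pi^2}{\ell^3}\Big(\frac1{\sqrt a}+\frac1{\sqrt b}\Big).
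\]
Theorem~\ref{thm:main} becomes
\[
\sup_{\widehat\theta}\inf_{a\le\theta\le b}\big(\MSE(T)-\MSE(\widehat\theta)\big)=\frac{4\pi^2}{n^2}\Big(\log\frac ba+\frac{\cs}{\sqrt{an}}+\frac{\cs}{\sqrt{bn}}\Big)^{-2}+o(n^{-5/2}).
\]

\subsection{Comparison with the estimators of Clausel, Coeurjolly and Lelong}

Let $p=1$ and let $W$ be a ball centered at $0$ with radius $r_W$. Denote by $X_{(k)}$ the $k$-th closest point of the process to $0$. The estimators of \citet[Proposition~4.3]{ccl16} have the form $\widehat\theta_k=(N+\zeta)/n$, where $\zeta$ is a bounded function of $\min(|X_{(k)}|,r_W)$ which vanishes when $N<k$.

\begin{proposition}
For any $k\ge1$, any estimator of this form and any $b>0$,
\[
\inf_{0<\theta\le b}\Gain(\widehat\theta_k,\theta)\le\frac1{bn}.
\]
If $k\ge2$, this infimum is nonpositive.
\end{proposition}

\begin{proof}
With $L=n\theta$, the gain equals $-\E_\theta[\zeta^2+2\zeta(N-L)]/L$. It is $O(L^{k-1})$ as $\theta\to0$, which settles the case $k\ge2$.

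Let $k=1$, and let $\Pi_s$ be the number of points in the centered ball of volume $s/\theta$. Then $\Pi$ is a unit rate Poisson process and $N=\Pi_L$. Let $\xi$ be the minimum of $L$ and the first jump time of $\Pi$. The variable $\zeta$ is a function of $\xi$, so by optional stopping,
\[
-\E_\theta\big[\zeta^2+2\zeta(N-L)\big]=-\E_\theta\big[\zeta^2+2\zeta(\Pi_\xi-\xi)\big]\le\E_\theta(\Pi_\xi-\xi)^2=\E_\theta\xi\le1.
\]
It remains to take $\theta=b$.
\end{proof}

By the first example, the gain guaranteed by $\widehat\theta^{\,h}$ on $(0,b]$ exceeds $5.78/(bn)$ for large $n$. The data-driven estimators of \citet[Section~5.5]{ccl16}, in which $k$ depends on $N$, are not covered by this proposition. They are subject to the upper bound in~\eqref{eq:main}, like any other estimator.

\subsection{The Gaussian case}

The same constant governs the problem of Levit and Bickel.

\begin{theorem}
Let $\Omega\subset\R^k$ be a nonempty bounded connected open set with smooth boundary, and define $\lambda$ and $\beta$ by~\eqref{eq:eigen} and~\eqref{eq:beta} with $w=1$. If $Y\sim\mathcal N(z,I_k/n)$, then
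\[
\inf_{\widehat z}\ \sup_{z\in\overline\Omega}\ n\,\E_z|\widehat z(Y)-z|^2=k-\frac{4\lambda}n+\frac{4\cs\beta}{n^{3/2}}+o(n^{-3/2}).
\]
\end{theorem}

\begin{proof}
Define the gain as $k-n\E_z|\widehat z-z|^2$, and construct $\rho$ and $\Phi_n$ as before, without the invariance requirement. By Stein's identity, the estimator $Y+\nabla\Phi_n(Y)/n$ has gain $-\E_zU(Y)$ with $U=\cL\Phi_n/n$ exactly. Section~\ref{sec:lower} then applies with $(Y,z)$ in place of $(T,\theta)$. Indeed, $Z_n=\sqrt n(\rho(Y)-\rho(z))$ has a bounded fourth moment, and it is asymptotically standard normal when $z$ tends to $\partial\Omega$.

For the converse, take $\widehat z$ bounded and set $\zeta=n(\widehat z-Y)$, $B=\E_z\zeta$ and $S=|\zeta|^2/n$. The field $B$ is smooth, and \eqref{eq:gainB} and~\eqref{eq:riccati} hold with $k$ in place of $p$. Let $\PP_{n,t}$ be the law of $(y,Y)$ when $y\sim\mu$ and $z=y+t\nu(y)/\sqrt n$. Set $H_{n,t}=\zeta\cdot\nu(y)/\sqrt n$ and $X_n=\sqrt n\,(Y-y)\cdot\nu(y)$. Then \eqref{eq:CS} and~\eqref{eq:mn} hold, and the likelihood ratio is exactly $e^{tX_n-t^2/2}$. The rest of Section~\ref{sec:upper} is unchanged.
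\end{proof}

For $\Omega=(-1,1)$, we have $\lambda=\pi^2/4$ and $\beta=\pi^2/2$. The minimax risk for a normal mean in $[-m,m]$, with unit variance, is therefore
\[
1-\frac{\pi^2}{m^2}+\frac{2\pi^2\cs}{m^3}+o(m^{-3}).
\]
The first two terms are those of \citet{levit80} and \citet{bickel81}.

\appendix

\section{An auxiliary result}

\begin{lemma}\label{lem:tail}
Let $f:\R\to\R$ be bounded and measurable, with $x^{7/2}f(x)\to L\in\R$ as $x\to+\infty$. If $t_k\to\infty$ and $\sup_k\E Z_k^4<\infty$, then $t_k^{7/2}\,\E f(t_k+Z_k)\to L$.
\end{lemma}

\begin{proof}
The event $\{|Z_k|>t_k/2\}$ has probability $O(t_k^{-4})$, so its contribution tends to zero. Outside this event, $t_k^{7/2}f(t_k+Z_k)$ is uniformly bounded. It converges to $L$ in probability, and we conclude by bounded convergence.
\end{proof}

\section{Proof of Lemma~\ref{lem:cstar}}\label{app:cstar}

\noindent{\it Step 1: monotonicity.} Let $h\in\cH$ and $b=b_h$. By the triangle inequality, $\EG_th^2\le4$ for all $t\ge0$, so $b$ is smooth on $(0,\infty)$. The Cram\'er--Rao inequality gives $b^2+(1+b')^2\le1$. Hence $|b|\le1$ and
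\begin{equation}\label{eq:CR}
-b'\ge1-\sqrt{1-b^2}\ge b^2/2.
\end{equation}
In particular, $b$ is non-increasing, and $(2/b)'\ge1$ wherever $b\ne0$. If $b(t_0)<0$, then $2/b$ would remain negative on $[t_0,\infty)$ with derivative at least one, which is impossible. So $b\ge0$, and $2/b(t)-t$ is non-decreasing.

\medskip\noindent{\it Step 2: the lower bound.} We integrate~\eqref{eq:CR}, an approach to minimax bounds developed by \citet{brownlow91}. If $b$ vanishes somewhere, then $c(h)=\infty$. Otherwise $b$ is positive and decreases strictly to zero. For $0<y\le1$, let
\[
\Psi(y)=\frac{1+\sqrt{1-y^2}}y+\arcsin y,\qquad\text{so that}\quad\Psi'(y)=-\frac1{1-\sqrt{1-y^2}}.
\]
By~\eqref{eq:CR}, $\Psi(b(t))-t$ is non-decreasing. Moreover $\Psi\ge\Psi(1)=1+\pi/2$, and $\Psi(y)-2/y\to0$ as $y\to0$. Thus $c(h)\ge\Psi(b(t))-t\ge1+\pi/2-t$ for every $t>0$.

\medskip\noindent{\it Step 3: the upper bound.} Consider the function
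\[
h(x)=\begin{cases}-x&\text{if }x\le-3/4,\\ 2/(x+41/12)&\text{if }x\ge-3/4.\end{cases}
\]
Both expressions equal $3/4$ at $x=-3/4$, so $h$ is Lipschitz. We have $Q_h(x)=x^2-2$ for $x<-3/4$ and $Q_h(x)=0$ for $x>-3/4$. By~\eqref{eq:Q},
\[
D_h(0)=\int_{3/4}^\infty(x^2-2)\phi(x)\,\dd x=\frac34\,\phi\Big(\frac34\Big)-\int_{3/4}^\infty\phi(x)\,\dd x<0.2259-0.2266<0.
\]
We now use the classical sign change argument. The function $Q_h$ is positive to the left of $-\sqrt2$ and nonpositive to the right. For $t\ge0$, this gives $Q_h(x)e^{tx}\le Q_h(x)e^{-\sqrt2\,t}$, and so $D_h(t)\le e^{-\sqrt2\,t-t^2/2}D_h(0)<0$. Hence $h\in\cH$. A second order Taylor expansion on $\{|X-t|\le t/2\}$ and the Gaussian tail bound give $b_h(t)=2/(t+41/12)+O(t^{-3})$. Therefore $c(h)=41/12$.\qed

\section{Proof of Proposition~\ref{prop:profile}}\label{app:profile}

Choose $h\in\cH$ with $c_0:=c(h)<c$. Let $h_0$ be a smooth function which vanishes on $(-\infty,-1]$ and equals $2/(x+c_0)$ on $[0,\infty)$, and set $r=h-h_0$. The function $Q_{h_0}$ is bounded and supported in $[-1,0]$. By Lemma~\ref{lem:cstar}, $b_h(t)\ge2/(t+c_0)$, while $b_{h_0}(t)=2/(t+c_0)+O((1+t)^{-3})$ by Taylor's formula. Hence
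\begin{equation}\label{eq:r}
b_r(t)\ge-C(1+t)^{-3}\ \text{ for }t>0,\qquad\sup_{t\ge0}\EG_tr^2<\infty.
\end{equation}
We first replace $r$ by a smooth compactly supported function, at a small cost in risk. We then compensate for this cost by convexity.

\medskip\noindent{\it Step 1: exponential damping.} For $0<\varepsilon\le1$, let $\chi(x)=e^{-\varepsilon x}$ and $h_\varepsilon=h_0+\chi r$. This cut-off is convenient because it only shifts the Gaussian mean:
\begin{equation}\label{eq:tilt}
\EG_t[\chi f]=e^{-\varepsilon t+\varepsilon^2/2}\,\EG_{t-\varepsilon}f.
\end{equation}
We have $h_\varepsilon=(1-\chi)h_0+\chi h$ and $h_\varepsilon^2=(1-\chi)h_0^2+\chi h^2+\chi(\chi-1)r^2$. Let $t\ge2\varepsilon$, so that all the expectations below are finite. By~\eqref{eq:tilt}, for $f=h$ or $f=h_0$,
\[
\EG_t\big[\chi\,(f^2+2(X-t)f)\big]=e^{-\varepsilon t+\varepsilon^2/2}\big(D_f(t-\varepsilon)-2\varepsilon b_f(t-\varepsilon)\big).
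\]
Combining these identities with~\eqref{eq:Q} and~\eqref{eq:tilt} for $h_0$, we obtain
\begin{equation}\label{eq:damp}
D_{h_\varepsilon}(t)=\EG_t\big[(1-\chi)Q_{h_0}\big]+e^{-\varepsilon t+\varepsilon^2/2}\big(D_h(t-\varepsilon)-2\varepsilon b_r(t-\varepsilon)\big)+\EG_t\big[\chi(\chi-1)r^2\big].
\end{equation}
The first term is at most $C\varepsilon e^{-t^2/2}$. Since $h\in\cH$, \eqref{eq:r} shows that the second term is at most
\[
C\varepsilon e^{-\varepsilon t}(1+t)^{-3}\le C\sqrt\varepsilon\,(1+t)^{-7/2}.
\]
In the third term, the integrand is nonpositive for $x\ge0$. For $x<0$ and $t\ge2\varepsilon$,
\begin{equation}\label{eq:left}
\phi(x-t)\le e^{-t^2/2}e^{2\varepsilon x}\phi(x).
\end{equation}
The third term is therefore at most $e^{-t^2/2}\int_{-\infty}^0(1-e^{\varepsilon x})r(x)^2\phi(x)\,\dd x$, and this integral tends to zero with $\varepsilon$ by dominated convergence. We have proved that
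\begin{equation}\label{eq:small}
\limsup_{\varepsilon\to0}\ \sup_{t\ge2\varepsilon}\,(1+t)^{7/2}D_{h_\varepsilon}(t)\le0.
\end{equation}

\medskip\noindent{\it Step 2: a density argument.} Fix $\varepsilon$ and set $m(x)=\sup_{t\ge2\varepsilon}(1+t)^7\phi(x-t)$. We have $m(x)\le C(1+x)^7$ for $x\ge0$, and $m(x)\le Ce^{2\varepsilon x}\phi(x)$ for $x<0$ by~\eqref{eq:left}. By~\eqref{eq:r}, $\EG_0r^2$ is finite and $\int_j^{j+1}r^2\le C\,\EG_jr^2\le C$ for every integer $j\ge0$. It follows that $\chi r\in L^2(m(x)\dd x)$. As $m$ is locally bounded, smooth compactly supported functions are dense in this space.

For such a function $f$ and $t\ge2\varepsilon$, we have $\EG_t(\chi r-f)^2\le(1+t)^{-7}\|\chi r-f\|_{L^2(m)}^2$. Moreover, $\EG_th_\varepsilon^2$ is bounded for $t\ge2\varepsilon$. If $\|\chi r-f\|_{L^2(m)}\le1$, the Cauchy--Schwarz inequality thus gives
\[
|D_{h_0+f}(t)-D_{h_\varepsilon}(t)|\le C_\varepsilon(1+t)^{-7/2}\|\chi r-f\|_{L^2(m)}.
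\]
Together with~\eqref{eq:small}, this shows that for any $\kappa>0$ and $s>0$, there is a smooth compactly supported function $f$ such that
\begin{equation}\label{eq:almost}
D_{h_0+f}(t)\le\kappa(1+t)^{-7/2}\qquad\text{for all }t\ge s.
\end{equation}

\medskip\noindent{\it Step 3: construction of the profile.} Let $k$ be a smooth function which vanishes on $(-\infty,0]$ and equals $2/x+x^{-5/2}$ on $[1,\infty)$. Then $Q_k(x)=-x^{-7/2}+x^{-5}$ for $x\ge1$, and $t^{7/2}D_k(t)\to-1$ by Lemma~\ref{lem:tail}. For $A$ large enough, the function $h_1=k(\cdot+A)$ therefore satisfies $D_{h_1}(t)\le-\kappa_1(1+t)^{-7/2}$ for all $t\ge0$, with some $\kappa_1>0$.

Choose $\eta\in(0,1)$ so small that $s:=c-(1-\eta)c_0-\eta A$ is positive. Let $f$ satisfy~\eqref{eq:almost} with this value of $s$ and with $\kappa=\eta\kappa_1/2$, and define
\[
\widetilde h(x)=(1-\eta)(h_0+f)(x+s)+\eta\,h_1(x+s).
\]
This function is smooth and satisfies (P1). By convexity, $D_{\widetilde h}(t)\le-\frac12\eta\kappa_1(1+t+s)^{-7/2}$ for $t\ge0$, which gives (P3). For large $x$,
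\[
\widetilde h(x)=\frac{2(1-\eta)}{x+s+c_0}+\frac{2\eta}{x+s+A}+\frac\eta{(x+s+A)^{5/2}}=\frac2x-\frac{2c}{x^2}+\frac\eta{x^{5/2}}+O(x^{-3}).
\]
This expansion is a convergent power series in $x^{-1/2}$ and can be differentiated term by term. Hence (P2) holds, and $\widetilde h$ is a $c$-profile.\qed

\end{document}
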